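\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\ell}
\newcommand{\loewy}{\ell\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\mf}{\mathfrak}
\newcommand{\m}{\mf m}
\newcommand{\sO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ineqA}{Inequality A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

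\begin{document}

\title[Powers of ideals in a log terminal singularity]
{The multiplicity and the number of generators of powers of ideals in a log terminal singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a klt singularity of dimension $d$ in characteristic zero. Dao and Smirnov introduced an inequality between the number of generators, the Loewy length and the multiplicity of an integrally closed ideal, and asked whether it holds in Gorenstein terminal singularities. We prove it for $\overline{I^k}$, for every $\m$-primary ideal $I$ and every $k\geq k_0$, where $k_0$ is explicit and independent of $I$. The singularity need not be isolated or Gorenstein. For terminal singularities we prove the same for Lech's inequality with the constant of a regular ring. We also show that $k_0$ cannot be bounded in terms of $d$, even for Gorenstein terminal singularities, and that no exponent is needed for Gorenstein log canonical threefolds.
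\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be the local ring of a closed point on a normal $d$-dimensional variety over an algebraically closed field of characteristic zero. For an $\m$-primary ideal $J$ we write $\mu(J)$ for its minimal number of generators, $\eh(J)$ for its multiplicity, and $\loewy(J)$ for the least $N$ with $\m^N\subseteq J$. Dao and Smirnov \cite{DS} proposed the following bound for integrally closed $J$.

\begin{ineqA}
\[
(d-1)!\,(\mu(J)-d+1)\,\loewy(J)\geq \eh(J).
\]
\end{ineqA}

They proved it for regular rings, rational surface singularities and cDV threefolds. (For dimension two see also \cite{PWY}.) In general they obtained it after multiplying the left side by $\eh(R)$, the factor that also occurs in Lech's inequality
\[
d!\,\eh(R)\,\length(R/J)\geq\eh(J)
\]
from \cite{Lech}. They expected that mild singularities make this factor unnecessary, and asked whether Gorenstein terminal singularities are mild enough \cite[Question~1.3]{DS}.

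Our first result removes the factor for all klt singularities in all dimensions, at the price of one exponent that works for all ideals at once.

\begin{theorem}\label{mainA}
Suppose that $d\geq3$ and that $(\Spec R,\Delta)$ is klt for some boundary $\Delta$. Let $\gamma\in(0,\infty]$ be the log canonical threshold of the Jacobian ideal of $R$ with respect to this pair. Then inequality~A holds for $\overline{I^k}$, for every $\m$-primary ideal $I$ and every integer
\[
k\geq\max\{2,\ (d-2)(d-3)(1+2/\gamma)\}.
\]
\end{theorem}

The same method applies to Lech's inequality, where it detects positivity of discrepancies. Let $\eh'(I)$ denote the mixed multiplicity $\eh(I,\dots,I,\m)$.

\begin{theorem}\label{mainLech}
Let $R$ be $\mathbb Q$-Gorenstein and klt, with $d\geq2$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every divisor centered at $\m$ has positive discrepancy.
\item There are $k_0$ and $\varepsilon>0$ such that, for all $\m$-primary $I$ and all $k\geq k_0$,
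\[
\length(R/\overline{I^k})\geq \frac{\eh(I^k)}{d!}+\varepsilon k^{d-1}\eh'(I).
\]
\end{enumerate}
In particular, if $R$ is terminal, then $d!\,\length(R/\overline{I^k})>\eh(I^k)$ for all $I$ and all $k\geq k_0$.
\end{theorem}

The next theorem describes the limits of these statements (for details, see Theorem~\ref{threefold}, Example~\ref{cones} and Theorem~\ref{noexponent}).

\begin{theorem}\label{summary}\
\begin{enumerate}
\item If $R$ is Gorenstein and log canonical of dimension three, then inequality~A holds for all integrally closed $\m$-primary ideals.
\item In Theorem~\ref{mainA}, klt cannot be weakened to Cohen--Macaulay and log canonical.
\item For every $k_1$ there is a Gorenstein terminal singularity of dimension six with an $\m$-primary ideal $J$ such that inequality~A fails for $\overline{J^k}$ for all $1\leq k\leq k_1$.
\end{enumerate}
\end{theorem}

Thus the question of Dao and Smirnov has a negative answer as stated, and passing to a power that depends only on the dimension does not repair it. Passing to a power that depends only on the ring does.

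The point of Theorems~\ref{mainA} and~\ref{mainLech} is uniformity in $I$. For a single ideal, asymptotic Riemann--Roch expresses the second coefficient of $\length(R/\overline{I^k})$ through discrepancies. Ma and Smirnov \cite{MS} used this to derive restrictions on the singularities that satisfy Mumford's stability conditions \cite{Mumford}, and our proof of (b)$\Rightarrow$(a) follows their argument. The second coefficient can be arbitrarily small compared with $\eh(I)$, so an error term of size $\eh(I)k^{d-2}$ gives no uniform exponent. We obtain an error term controlled by the Jacobian ideal instead, and on a klt singularity this is dominated by log discrepancies. The asymptotic Lech inequality of Huneke, Ma, Quy and Smirnov \cite{HMQS} and of Chen and Liu \cite{CL} is of a different kind: it concerns all ideals of large colength in an isolated singularity, and its constant is $1+\varepsilon$.

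Several ingredients are familiar. The passage from $\mu$ to a hyperplane section is the one in \cite{DS}, and rests on J.~Watanabe's $\m$-full ideals \cite{Watanabe}. Reduction to a curve is standard for normal Hilbert coefficients \cite{Itoh}, and a relation between the first of these and discrepancies also appears in \cite{Han}. Hilbert--Kunz multiplicity is used to improve Lech's inequality in \cite{HMQS}. The Jacobian ideal enters as in \cite{HH}, and it is compared with log discrepancies to obtain uniform estimates in \cite{BL}.

We have not been able to settle the following, and our examples do not touch it.

\begin{question}
Does inequality~A hold for all integrally closed $\m$-primary ideals when $R$ is a terminal complete intersection?
\end{question}

Section~\ref{prelim} attaches curves to an ideal and computes their $\delta$-invariants. Section~\ref{general} proves a lower bound valid in any normal Cohen--Macaulay singularity, and Section~\ref{klt} deduces Theorems~\ref{mainA} and~\ref{mainLech} from it. Section~\ref{three} treats threefolds, Section~\ref{powers} treats powers of the maximal ideal, and Section~\ref{examples} contains the six-dimensional examples.

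\section{Preliminaries}\label{prelim}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Let $X=\Spec B$ be a normal variety over $\Bbbk$ of dimension $d\geq2$, let $o\in X$ be a closed point, and put $R=\sO_{X,o}$. We assume that $R$ is Cohen--Macaulay, and we fix an effective $\mathbb Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb Q$-Cartier. The discrepancy of a divisor $E$ over $(X,\Delta)$ is denoted by $a(E)$, and $\mf j=\Fitt_d(\Omega_{B/\Bbbk})$ is the Jacobian ideal.

If the pair is klt at $o$, then $R$ is automatically Cohen--Macaulay \cite[Theorem~5.22]{KM}. In that case $\gamma=\lct_o(X,\Delta;\mf j)$ is positive, and
\begin{equation}\label{izumi}
a(E)+1\geq\gamma\ord_E(\mf j)\quad\text{for every $E$ with center $o$.}
\end{equation}
If $R$ is regular, then $\gamma=\infty$, and we read \eqref{izumi} as $\ord_E(\mf j)=0$.

\begin{lemma}\label{jacobian}
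Given finitely many divisors $E$ over $X$, there are a Noether normalization $A\subseteq B$ and a nonzero $c\in\Fitt_0(\Omega_{B/A})$ such that $\ord_E(c)=\ord_E(\mf j)$ for each of them.
\end{lemma}

\begin{proof}
Embed $X$ in an affine space and let $A$ be generated by $d$ general linear forms. If $V$ is the valuation ring of $E$, then $\Omega_{B/\Bbbk}\otimes V\cong V^d\oplus T$, where $T$ is torsion and $\Fitt_0(T)=\mf jV$. The differentials of the general linear forms map to a basis of the free quotient, so $\Omega_{B/A}\otimes V\cong T$. A general element of $\Fitt_0(\Omega_{B/A})$ now has the required orders.
\end{proof}

Let $I$ be an $\m$-primary ideal. Choose a resolution $\pi\colon Y\to X$ on which $I$ and $\m$ become invertible, and choose $c$ as in Lemma~\ref{jacobian} for the components of $\pi^{-1}(o)$. Choose also a nonzero $s\in\omega_R$, an integer $r>0$ and $\phi\in R$ with $r(\divi s+\Delta)=\divi\phi$ near $o$. Viewing $s$ as a rational top form on $Y$, we have
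\[
a(E)=\ord_E(s)-\ord_E(\phi)/r.
\]

\begin{definition}
Let each of $I_1,\dots,I_{d-1}$ be either $I$ or $\m$. A \emph{test curve} of type $(I_1,\dots,I_{d-1})$ is a ring $S=R/(g_1,\dots,g_{d-1})$, where $g_i\in I_i$ are general.
\end{definition}

The moving part of $\divi(g_i)$ on $Y$ is a general member of a base point free linear system. By Bertini's theorem these $d-1$ divisors meet in a smooth curve $\widetilde C$, which is transversal to $\pi^{-1}(o)_{\rm red}$ and avoids any given closed set of codimension two. Put $\mathcal P=\widetilde C\cap\pi^{-1}(o)$. We obtain the following properties.
\begin{enumerate}[(T1)]
\item $S$ is Cohen--Macaulay and generically reduced of dimension one, hence reduced. Its normalization $\widetilde S$ is the semilocal ring of $\widetilde C$ at $\mathcal P$.
\item Each $P\in\mathcal P$ lies on a single component $E_P$ of $\pi^{-1}(o)$. If $t$ is a local equation of $E_P$ and $z_{iP}=\ord_{E_P}(I_i)$, then $g_i=t^{z_{iP}}h_i$, where $t,h_1,\dots,h_{d-1}$ is a regular system of parameters of $\sO_{Y,P}$. Near $P$, the $h_i$ define $\widetilde C$.
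\item No other component of the divisors of $c$, $s$ or $\phi$ on $Y$ passes through $P$.
\end{enumerate}

We put $z_P=\ord_{E_P}(I)$, $m_P=\ord_{E_P}(\m)$ and $\delta=\length(\widetilde S/S)$. By (T3),
\[
\nu:=\length(S/cS)=\sum_P\ord_{E_P}(\mf j).
\]
Mixed multiplicities are computed by general elements \cite[Chapter~17]{HS}. Hence $\sum z_P=\eh(I)$ and $\sum m_P=\eh'(I)$ for a curve of type $(I,\dots,I)$, while $\sum z_P=\eh'(I)$ for a curve of type $(\m,I,\dots,I)$.

For $D\in\mathbb Z^{\mathcal P}$ we define
\[
J_D=\{u\in R: \ord_P(u|_{\widetilde C})\geq D_P\text{ for all }P\},\qquad H(D)=\length(R/J_D).
\]
Write $x_+=\max\{x,0\}$, and let $\widetilde S(-D)$ be the ideal of $\widetilde S$ given by the same vanishing conditions. Then
\begin{equation}\label{RR}
H(D)=\sum_P (D_P)_+-\length\bigl(\widetilde S/(S+\widetilde S(-D))\bigr)\geq\sum_P(D_P)_+-\delta .
\end{equation}

\begin{lemma}\label{delta}
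We have
\[
2\delta\leq\sum_P\Bigl(\sum_i z_{iP}-a(E_P)\Bigr),
\]
with equality if $\Delta=0$. If $R$ is Gorenstein and $\Delta=0$, then the conductor of $S$ has order $\sum_iz_{iP}-a(E_P)$ at $P$.
\end{lemma}

\begin{proof}
The Poincar\'e residue identifies $\omega_R\otimes S$ with the module $\omega_S$ of Rosenlicht differentials, which contains $\omega_{\widetilde S}$ with colength $\delta$. Let $\bar s\in\omega_S$ be the residue of $s/(g_1\cdots g_{d-1})$. Computing it on $Y$ with (T2) and (T3) gives $\ord_P(\bar s)=\ord_{E_P}(s)-\sum_iz_{iP}$. Comparing the four modules $\omega_S$, $\omega_{\widetilde S}$, $\bar s\widetilde S$ and $\bar sS$, we get
\[
\length(\omega_S/\bar sS)=2\delta+\sum_P\Bigl(\ord_{E_P}(s)-\sum_iz_{iP}\Bigr).
\]

For a prime divisor $V(\mf p)$ contained in $\divi\phi$, put $V(\mf p)\cdot S=\eh(g_1,\dots,g_{d-1};R/\mf p)$, and extend this linearly. The modules $\omega_R/sR$ and $R/\phi R$ are zero or Cohen--Macaulay of dimension $d-1$, with parameters $g_1,\dots,g_{d-1}$. The associativity formula therefore gives
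\[
\length(\omega_S/\bar sS)=\divi s\cdot S\leq\frac1r\divi\phi\cdot S=\frac1r\length(S/\phi S)=\frac1r\sum_P\ord_{E_P}(\phi),
\]
with equality if $\Delta=0$. This proves the first assertion.

In the Gorenstein case take $s$ to be a generator of $\omega_R$. Then $\omega_S=\bar sS$, and $\omega_{\widetilde S}$ is the conductor times $\bar s$.
\end{proof}

We also record how inequality~A reduces to a bound for a colength. This is the reduction used in \cite{DS}.

\begin{lemma}\label{reduction}
Let $J=\overline{I^k}$ and let $g_1\in\m$ be general. Then $\mu(J)=\length(R/(\m J,g_1))$. Moreover, inequality~A holds for $J$ provided that
\begin{equation}\label{goal}
\mu(J)\geq \frac{k^{d-1}}{(d-1)!}\eh'(I)+d-1.
\end{equation}
\end{lemma}

\begin{proof}
The ideal $J$ is defined by the conditions $\ord_E\geq k\ord_E(I)$ for the components $E$ of $\pi^{-1}(o)$. Since $\ord_E(g_1)=\ord_E(\m)$ for all such $E$, we have $\m J:g_1=J$. Thus
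\[
\length(R/(\m J,g_1))=\length(R/\m J)-\length(R/J)=\mu(J).
\]
Next, $kz_P\leq\loewy(J)m_P$ for all $P$. Summing over a test curve of type $(I,\dots,I)$ gives $k\eh(I)\leq\loewy(J)\eh'(I)$, so $\eh(J)\leq\loewy(J)k^{d-1}\eh'(I)$.
\end{proof}

\section{A general inequality}\label{general}

Fix a test curve. For $\ba\in\mathbb R^{d-1}$ let $\ba\cdot z$ be the vector with entries $\sum_ia_iz_{iP}$, $P\in\mathcal P$. The next lemma bounds colengths in $R$ by the function $H$. We will apply it both to ordinary powers and to Frobenius powers.

\begin{lemma}\label{layers}
Let $\mathcal A\subseteq\mathbb N^{d-1}$ be closed under decreasing coordinates, and let $D\in\mathbb N^{\mathcal P}$. Suppose that $\mf a$ is an $\m$-primary ideal such that
\[
\mf a\sO_{Y,P}\subseteq(t^{D_P})+(h^{\bb}:\bb\notin\mathcal A)\quad\text{for all }P\in\mathcal P.
\]
Then
\[
\length(R/\mf a)\geq\sum_{\ba\in\mathcal A}H(D-\ba\cdot z).
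\]
\end{lemma}

\begin{proof}
Order $\mathbb N^{d-1}$ by degree and then lexicographically, and put $Q_{\ba}=(g^{\bb}:\bb>\ba)$. The ideals $\mf a+Q_{\ba}$ form a descending filtration of $R$. Its quotients are $R/\mf a_{\ba}$, where $\mf a_{\ba}=(\mf a+Q_{\ba}):g^{\ba}$. So it is enough to show that $\mf a_{\ba}\subseteq J_{D-\ba\cdot z}$ for $\ba\in\mathcal A$.

If $u\in\mf a_{\ba}$, then in $\sO_{Y,P}$ we have
\[
t^{(\ba\cdot z)_P}h^{\ba}u\in(t^{D_P})+(h^{\bb}:\bb\notin\mathcal A\text{ or }\bb>\ba).
\]
None of these monomials $h^{\bb}$ divides $h^{\ba}$. Since $t,h_1,\dots,h_{d-1}$ is a regular system of parameters, it follows that $t^{(\ba\cdot z)_P}u\in(t^{D_P},h_1,\dots,h_{d-1})$. This says that $\ord_P(u|_{\widetilde C})\geq D_P-(\ba\cdot z)_P$.
\end{proof}

The bound \eqref{RR} is good only when $D$ is large. The following estimate takes its place for small $D$. Its error term involves only the Jacobian ideal.

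\begin{proposition}\label{frobenius}
For every $D\in\mathbb N^{\mathcal P}$,
\[
H(D)\geq\sum_P\int_{[0,1]^{d-1}}\bigl(D_P-(\mathbf u\cdot z)_P\bigr)_+\,d\mathbf u\;-\;\nu .
\]
\end{proposition}

\begin{proof}
We may assume $D\neq0$. Put $J=J_D$. It contains $g_1,\dots,g_{d-1}$, and $J\sO_{Y,P}\subseteq(t^{D_P},h_1,\dots,h_{d-1})$ for all $P$.

Spread out $A\subseteq B$, $o$, $c$, $\pi$, the $g_i$, $\widetilde C$, the points $P$ with their parameters, and $J$ over a finitely generated $\mathbb Z$-subalgebra of $\Bbbk$. Pass to a general geometric closed fiber and keep the same notation. By generic freeness the numbers $\length(R/J)$ and $\nu=\length(R/(c,g_1,\dots,g_{d-1}))$ are unchanged. The inclusions above and properties (T1), (T2) persist. Also $B$ remains a domain, finite and generically separable over $A$. In particular \eqref{RR} and Lemma~\ref{layers} are available in characteristic $p$.

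Let $q$ be a power of $p$. Then $J^{[q]}\sO_{Y,P}\subseteq(t^{qD_P},h_1^q,\dots,h_{d-1}^q)$. Lemma~\ref{layers} with $\mathcal A=\{0,\dots,q-1\}^{d-1}$, followed by \eqref{RR}, gives
\begin{equation}\label{lower}
\length(R/J^{[q]})\geq\sum_{\ba\in\mathcal A}\sum_P\bigl(qD_P-(\ba\cdot z)_P\bigr)_+-q^{d-1}\delta .
\end{equation}

For an upper bound, recall that $A^{1/q}\otimes_AB$ embeds in $B^{1/q}$. By the Lipman--Sathaye theorem, $\Fitt_0(\Omega_{B/A})$ multiplies $B^{1/q}$ into this subring (\cite{LS}; see \cite[Section~3]{HH}). After localizing we obtain a free $R$-module $F$ of rank $q^d$ with $cR^{1/q}\subseteq F\subseteq R^{1/q}$. Hence
\begin{align*}
\length(R/J^{[q]})&=\length_R(R^{1/q}/JR^{1/q})\\
&\leq\length(F/JF)+\length_R\bigl(R^{1/q}/(F+JR^{1/q})\bigr)\\
&\leq q^d\length(R/J)+\length\bigl(R/(c^q,g_1^q,\dots,g_{d-1}^q)\bigr)\\
&\leq q^d\bigl(\length(R/J)+\nu\bigr).
\end{align*}
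Combine this with \eqref{lower}, divide by $q^d$, and let $q\to\infty$. The Riemann sums converge to the stated integrals.
\end{proof}

For positive integers $k$ and $n$ put
\[
b(k,n)=\binom{k+n-1}{n}-\binom kn .
\]
For fixed $n$ this is $O(k^{n-1})$, and $b(k,1)=0$.

\begin{theorem}\label{generalthm}
Let $I$ be an $\m$-primary ideal and let $k\geq1$.
\begin{enumerate}
\item Take a test curve of type $(I,\dots,I)$ and put $\kappa=\sum_Pa(E_P)$. Then
\[
\length(R/\overline{I^k})\geq\frac{k^d}{d!}\eh(I)+\binom k{d-1}\frac\kappa2-b(k,d-1)\,\nu .
\]
\item Let $d\geq3$ and take a test curve of type $(\m,I,\dots,I)$. The integer $\sigma=(d-2)\eh'(I)+2\sum_Pm_P-2\delta$ satisfies $\sigma\geq\sum_P(a(E_P)+m_P)$, and
\[
\mu(\overline{I^k})\geq\frac{k^{d-1}}{(d-1)!}\eh'(I)+\binom k{d-2}\frac\sigma2-b(k,d-2)\,\nu+\binom{k+d-3}{d-3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z=(z_P)$ and $M=(m_P)$, and let $|\mathbf u|$ be the sum of the coordinates of $\mathbf u$. Put $\beta_n(j)=\int_{[0,1]^n}(j-|\mathbf u|)_+\,d\mathbf u$. Then $\beta_n(j)=0$ for $j\leq0$ and $\beta_n(j)=j-n/2$ for $j\geq n$. Tiling the orthant by unit cubes shows that
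\begin{equation}\label{tiling}
\sum_{\ba\in\mathbb N^n}\beta_n(k-|\ba|)=\int_{\mathbb R_{\geq0}^n}(k-|\mathbf u|)_+\,d\mathbf u=\frac{k^{n+1}}{(n+1)!}.
\end{equation}
There are $\binom kn$ vectors $\ba\in\mathbb N^n$ with $k-|\ba|\geq n$, and $b(k,n)$ vectors with $1\leq k-|\ba|<n$.

(1) Let $n=d-1$. Lemma~\ref{layers} with $\mathcal A=\mathbb N^n$ and $D=kZ$ gives
\[
\length(R/\overline{I^k})\geq\sum_{\ba\in\mathbb N^n}H\bigl((k-|\ba|)Z\bigr).
\]
By Lemma~\ref{delta}, $2\delta\leq n\eh(I)-\kappa$. We use this and \eqref{RR} for $j\geq n$, and Proposition~\ref{frobenius} for $1\leq j<n$:
\[
H(jZ)\geq\eh(I)\beta_n(j)+\begin{cases}\kappa/2,& j\geq n,\\ -\nu,&1\leq j<n.\end{cases}
\]
Now sum over $\ba$ and apply \eqref{tiling}.

(2) Let $n=d-2$. The bound for $\sigma$ is Lemma~\ref{delta}. Apply Lemma~\ref{layers} to $\mf a=(\m\overline{I^k},g_1)$, with $\mathcal A=\{0\}\times\mathbb N^n$ and $D=kZ+M$. By Lemma~\ref{reduction} this gives
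\begin{equation}\label{musum}
\mu(\overline{I^k})\geq\sum_{\ba\in\mathbb N^n}H\bigl((k-|\ba|)Z+M\bigr).
\end{equation}
We claim that
\begin{equation}\label{cases}
H(jZ+M)\geq\eh'(I)\beta_n(j)+\begin{cases}\sigma/2,& j\geq n,\\ -\nu,&1\leq j<n,\\ 1,&j=0.\end{cases}
\end{equation}
The first case is \eqref{RR} together with the definition of $\sigma$. The second is Proposition~\ref{frobenius}, because its integrand is
\[
\bigl((j-u_2-\dots-u_{d-1})z_P+(1-u_1)m_P\bigr)_+\geq z_P\,(j-u_2-\dots-u_{d-1})_+ .
\]
The third holds since $J_M=\m$, and it occurs for $\binom{k+n-1}{n-1}$ vectors $\ba$. Sum over $\ba$ and apply \eqref{tiling} again.
\end{proof}

\section{Inequality A for klt singularities and Lech's inequality for terminal singularities}\label{klt}

It remains to make the discrepancy term in Theorem~\ref{generalthm} outweigh the Jacobian term.

\begin{lemma}\label{binomial}
Let $\theta\geq0$ and let $k,n$ be positive integers with $k\geq n(n-1)(1+\theta)$. Then $\binom kn\geq\theta\, b(k,n)$.
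\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq2$ we have $k\geq n$, and
\[
\binom kn\Big/\binom{k+n-1}n=\prod_{i=0}^{n-1}\Bigl(1-\frac{n-1}{k+n-1-i}\Bigr)\geq1-\frac{n(n-1)}k\geq\frac\theta{1+\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
We verify \eqref{goal} using Theorem~\ref{generalthm}(2). Since $m_P\geq1$, we have $\sigma\geq\sum_P(a(E_P)+1)>0$. Thus $\sigma\geq1$, as it is an integer, and \eqref{izumi} gives $\nu\leq\sigma/\gamma$.

If $d=3$, then $\mu(\overline{I^k})\geq\frac12k^2\eh'(I)+\frac12k\sigma+1$, which gives \eqref{goal} for $k\geq2$.

If $d\geq4$, then Lemma~\ref{binomial} with $n=d-2$ and $\theta=2/\gamma$ shows that
\[
\binom k{d-2}\frac\sigma2\geq b(k,d-2)\,\nu .
\]
Moreover $k\geq d-2$, so $\binom{k+d-3}{d-3}\geq k+1\geq d-1$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainLech}]
Here $\Delta=0$. Let $r$ be such that $rK_X$ is Cartier at $o$.

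Assume (a). For $E$ centered at $o$ we have $a(E)\geq1/r$, and so $a(E)\geq(a(E)+1)/(r+1)$. For a test curve of type $(I,\dots,I)$ this gives
\[
\kappa\geq\frac{\gamma}{r+1}\,\nu\qquad\text{and}\qquad\kappa\geq\frac{\lct(\m)}{r+1}\,\eh'(I).
\]
Let $k\geq\max\{d-1,\ (d-1)(d-2)(1+4(r+1)/\gamma)\}$. By Theorem~\ref{generalthm}(1) and Lemma~\ref{binomial},
\[
\length(R/\overline{I^k})-\frac{k^d}{d!}\eh(I)\geq\binom k{d-1}\frac\kappa4\geq\Bigl(\frac k{d-1}\Bigr)^{d-1}\frac{\lct(\m)}{4(r+1)}\,\eh'(I).
\]
This proves (b).

Conversely, suppose that $a(E)\leq0$ for some $E$ centered at $o$. By \cite[Corollaries~1.3.2 and~1.4.3]{BCHM} there is a projective birational morphism $Y'\to X$, with $Y'$ normal, whose only exceptional divisor is $E$ and such that $-E$ is $\mathbb Q$-Cartier and relatively ample. For a sufficiently divisible $N$, this is the normalized blow-up of $I=\{u:\ord_E(u)\geq N\}$. Asymptotic Riemann--Roch on $Y'$, as in \cite[Section~5]{MS}, gives
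\[
\length(R/\overline{I^k})=\frac{k^d}{d!}\eh(I)+\frac{a(E)\,\bigl(E\cdot(-NE)^{d-1}\bigr)}{2(d-1)!}\,k^{d-1}+O(k^{d-2}).
\]
The intersection number is positive. So the coefficient of $k^{d-1}$ is at most zero, and (b) fails.
\end{proof}

\section{Dimension three}\label{three}

In dimension three Theorem~\ref{mainA} applies to all $k\geq2$. For Gorenstein rings we can also take $k=1$, and we can allow log canonical singularities.

\begin{theorem}\label{threefold}
Let $R$ be normal, Gorenstein and log canonical of dimension three. Then inequality~A holds for every integrally closed $\m$-primary ideal $I$.
\end{theorem}

\begin{proof}
Take $\Delta=0$ and a test curve of type $(\m,I)$. By \eqref{musum}, $\mu(I)\geq H(Z+M)+1$. So by Lemma~\ref{reduction} it suffices to show that
\[
H(Z+M)\geq\tfrac12\eh'(I)+1.
\]
By \eqref{cases} we have $H(Z+M)\geq\frac12\eh'(I)+\frac12\sigma$, where $\sigma=\sum_P(a(E_P)+m_P)\geq0$.

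Suppose that $a(E_P)<0$ for some $P$. By Lemma~\ref{delta} the conductor has order greater than $z_P+m_P$ at $P$. Hence the ideal $\widetilde S(-Z-M)$ is not contained in $S$. Then the inequality in \eqref{RR} is strict, which improves the bound on $H(Z+M)$ by one.

Otherwise $\sigma\geq\sum m_P=\eh(S)$, and we are done if $\eh(S)\geq2$. If $\eh(S)=1$, then $S$ is regular, and so is $R$. In that case $a(E_P)\geq2$ and $\sigma\geq3$.
\end{proof}

\begin{example}\label{cones}
Let $V$ be a K3 or an Enriques surface, and let $L$ be a line bundle on $V$ ample enough that its section ring is generated in degree one. The local ring $R$ at the vertex of the cone is Cohen--Macaulay and log canonical \cite[Section~3.1]{Kollar}. All powers of $\m$ are integrally closed, and
\[
\mu(\m^k)=\tfrac12k^2L^2+\chi(\sO_V),\qquad \loewy(\m^k)=k,\qquad \eh(\m^k)=k^3L^2 .
\]
For a K3 surface $\chi(\sO_V)=2$, so inequality~A is an equality for every $\m^k$. For an Enriques surface $\chi(\sO_V)=1$, so it fails for every $\m^k$. Thus Theorem~\ref{threefold} is sharp, and Theorem~\ref{mainA} does not extend to log canonical singularities.
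\end{example}

\section{Powers of the maximal ideal}\label{powers}

The exponent may instead be allowed to depend on the ideal, through its Loewy length only. For $I=\m$ this gives a bound that depends on nothing but the dimension.

\begin{proposition}
Let $R$ be a canonical singularity of dimension $d\geq4$. Then inequality~A holds for $\overline{I^k}$ whenever
\[
k\geq(d-2)(d-3)\bigl(1+(d-2)\loewy(I)\bigr).
\]
In particular, it holds for $\overline{\m^k}$ whenever $k\geq(d-1)(d-2)(d-3)$.
\end{proposition}

\begin{proof}
Let $n=d-2$. Since $H\geq0$ and $\beta_n(j)\leq n/2$ for $j\leq n$, we may replace $\nu$ by $n\eh'(I)/2$ in \eqref{cases}, and hence in Theorem~\ref{generalthm}(2). As $a(E_P)\geq0$ and $z_P\leq\loewy(I)m_P$, we have $\sigma\geq\eh'(I)/\loewy(I)$. Now argue as in the proof of Theorem~\ref{mainA}, with $\theta=n\loewy(I)$.
\end{proof}

\section{The exponent must depend on the singularity}\label{examples}

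Let $s\geq2$. Let $G$ be the cyclic group of order $2s$ acting on $\Bbbk[x_1,x_2,x_3,y,z]$ with weights $(1,1,1,-1,-2)$. Let $R_s$ be the local ring of the quotient at the origin, and let $R'_s$ be the local ring at the origin of its product with $\Spec\Bbbk[t]$.

The weights add up to zero. For $0<j<2s$, the $j$-th power of the generator has age
\[
\frac{3j}{2s}+\Bigl\{\frac{-j}{2s}\Bigr\}+\Bigl\{\frac{-j}{s}\Bigr\}=1+\Bigl\lceil\frac js\Bigr\rceil\geq2 .
\]
By the Reid--Tai criterion \cite[Theorem~4.11]{Reid}, $R_s$ and $R'_s$ are Gorenstein and terminal. Their dimensions are five and six.

\begin{theorem}\label{noexponent}
Let $I=(x_1^{2s},x_2^{2s},x_3^{2s},y^{2s},z^s)\subseteq R_s$ and $J=(I,t^N)\subseteq R'_s$, where $N\geq s$. Fix $k\geq1$. For all sufficiently large $s$ and all $N\geq s$,
\[
5!\,\length(R_s/\overline{I^k})<\eh(I^k),
\]
and inequality~A fails for $\overline{J^k}$.
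\end{theorem}

\begin{proof}
Grade the polynomial ring by $\deg x_i=\deg y=1$ and $\deg z=2$. Then $\overline{I^k}$ is generated by the invariant monomials of degree at least $2sk$, and
\[
\eh(I)=(2s)^4s/|G|=8s^4 .
\]

For a monomial, let $\alpha$ be its degree in the $x_i$ and $\beta$ its degree in $y,z$. It is invariant exactly when $\alpha-\beta=2sn$ for an integer $n$. There are $\binom{\alpha+2}2(\lfloor\beta/2\rfloor+1)$ monomials with given $\alpha$ and $\beta$. Write $\alpha=s(u+n)$ and $\beta=s(u-n)$. For fixed $n$, the invariant monomials outside $\overline{I^k}$ correspond to $u\in\frac1s\mathbb Z$ with $|n|\leq u<k$. As $s\to\infty$ we get
\begin{align*}
\length(R_s/\overline{I^k})&=\frac{s^4}4\sum_{|n|<k}\int_{|n|}^k(u+n)^2(u-n)\,du+O(s^3)\\
&=\frac{s^4}{16}\sum_{|n|<k}(k^2-n^2)^2+O(s^3)=\frac{s^4}{16}\cdot\frac{16k^5-k}{15}+O(s^3).
\end{align*}
In the second equality, the terms that are odd in $n$ cancel in the sum. Therefore
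\begin{equation}\label{limit}
\lim_{s\to\infty}\frac{\length(R_s/\overline{I^k})}{\eh(I)}=\frac{k^5}{5!}-\frac k{1920},
\end{equation}
which proves the first assertion.

Next we show that $\mu(\overline{I^k})=O(s^3)$. An invariant monomial of degree at least $2s(k+5)$ is divisible by a generator of $I$, and the quotient lies in $\overline{I^k}$. So the minimal monomial generators have degree less than $2s(k+5)$. All invariant monomials have even degree, and $x_1y$ is invariant of degree two. Hence a minimal monomial generator either has degree exactly $2sk$ or is not divisible by $x_1y$. In each case there are four free exponents of size $O(s)$, subject to a congruence that cuts their number by a factor of order $s$. This gives $O(s^3)$ monomials.

Finally, $\overline{J^k}$ is generated by the monomials $wt^j$, with $w$ invariant, such that
\[
\frac{\deg w}{2s}+\frac jN\geq k .
\]
A minimal generator with $j=0$ is a minimal generator of $\overline{I^k}$. If $j>0$, then $w\notin\overline{I^k}$ and $j$ is determined by $w$. Thus
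\[
\mu(\overline{J^k})\leq\length(R_s/\overline{I^k})+O(s^3),
\]
uniformly in $N$. Every nonconstant invariant monomial $w$ has $\deg(w)/2s\geq1/s\geq1/N$, so $\loewy(\overline{J^k})=kN$. Also $\eh(\overline{J^k})=k^6N\eh(I)$. Inequality~A for $\overline{J^k}$ therefore reads
\[
5!\,\bigl(\mu(\overline{J^k})-5\bigr)\geq k^5\eh(I),
\]
and by \eqref{limit} this is false for large $s$.
\end{proof}

Choosing $s$ large for each of $k=1,\dots,k_1$ gives Theorem~\ref{summary}(3). Since $N$ is arbitrary, the failure occurs for ideals of arbitrarily large colength in one fixed ring.

\begin{remark}
In dimension three the exponent $2$ works for every klt singularity, while in dimension six no exponent works for all Gorenstein terminal singularities. We do not know whether there is such an exponent in dimensions four and five.
\end{remark}

\end{document}
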